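# Size Ramsey numbers of stars: a proof of Pikhurko's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Pikhurko's conjecture that $\hat R(K_{1,k},F)=(\chi(\chi-2)/2+o(1))k^2$ for every fixed graph $F$ of chromatic number $\chi\ge4$. We also show that $\hat R(K_{1,k},K_3)=k^2+(\sqrt2+o(1))k^{3/2}$, and we prove the exact Faudree–Sheehan formula for $\hat R(K_{1,k},K_n)$ whenever $n>18k$.

## 1. Introduction

The size Ramsey number $\hat R(F_1,F_2)$ is the least number of edges in a graph such that every red–blue colouring of its edges contains a red $F_1$ or a blue $F_2$. The case of a star versus a clique goes back to the paper of Erdős, Faudree, Rousseau and Schelp [2] that introduced these numbers.

For $k\ge 2$ and $r\ge0$, put
$$
M_r=\binom{rk+1}{2}-c_r,\qquad 
c_r=\begin{cases}\binom k2 & k\text{ odd},\\[2pt] \max\{\binom k2,\ rk/2\} & k \text{ even}.\end{cases}
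$$

### Previous results

- Faudree and Sheehan [3] proved that $\hat R(K_{1,k},K_{r+1})\le M_r$. They conjectured equality, extending a conjecture of Erdős [1] for $r=2$, and proved it for $k=2$.
- Pikhurko [8] disproved the case $r=2$ by showing that
$$k^2+(0.577+o(1))k^{3/2}<\hat R(K_{1,k},K_3)<k^2+\sqrt2\,k^{3/2}+k. \tag{1}$$
- Pikhurko [9] proved that every fixed graph $F$ with $\chi(F)=\chi\ge4$ satisfies
$$\hat R(K_{1,k},F)\le \tfrac12\chi(\chi-2)k^2+o(k^2). \tag{2}$$
He conjectured that (2) is sharp and proved this for $\chi=4$. He also gave weaker general lower bounds, such as $\hat R(K_{1,k},K_{r+1})\ge\binom r2k^2$.
- Miralaei, Omidi and Shahsiah [7] proved the Faudree–Sheehan conjecture for $K_n$ with $n\ge k^3+2k^2+2k$.

To my knowledge, Pikhurko's conjecture was open for every $\chi\ge5$, and neither (1) nor the range in [7] had been improved.

### New results

Fix $k$. Call a set of vertices *sparse* if it induces a graph of maximum degree less than $k$. In particular, every set of at most $k$ vertices is sparse. A graph is *$r$-partitionable* if its vertex set can be split into $r$ sparse sets, some possibly empty. Let $m_r(k)$ be the least number of edges in a graph that is not $r$-partitionable.

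Colouring the edges inside the parts red and all other edges blue shows that
$$\hat R(K_{1,k},F)\ge m_{\chi(F)-1}(k). \tag{3}$$

**Theorem 1.** *There are absolute constants $K,k_0$ such that for all $r\ge3$ and $k\ge k_0$,*
$$m_r(k)\ge \frac{r^2-1}{2}k^2-Krk^{3/2}\sqrt{\log k}.$$
*Hence, by (2) and (3), every fixed graph $F$ with $\chi(F)=\chi\ge4$ satisfies*
$$\hat R(K_{1,k},F)=\left(\frac{\chi(\chi-2)}2+o(1)\right)k^2 .$$

**Theorem 2.** $\hat R(K_{1,k},K_3)=k^2+\sqrt2\,k^{3/2}+O(k^{5/4}\sqrt{\log k})$.

**Theorem 3.** *If $k\ge2$ and $r\ge18k$, then $\hat R(K_{1,k},K_{r+1})=M_r$.*

Theorem 1 settles Pikhurko's conjecture. Theorem 2 shows that the upper bound in (1) has the correct second-order term. Theorem 3 replaces the cubic threshold of [7] by a linear one.

We do not prove the exact Faudree–Sheehan formula for $3\le r<18k$. Since $M_r=(r^2-1)k^2/2+O(rk)$, Theorem 1 gives it asymptotically as $k\to\infty$, uniformly in $r\geq 3$.

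### Method

We adapt the idea with which Javadi and Omidi [5] determined $\hat R(K_n,tK_2)$. They choose colour classes that optimise a potential, so that every vertex sends edges to each earlier class. Counting these edges shows that a graph with few edges needs fewer colours once a small set of vertices is deleted.

Here sparse sets replace independent sets, and a deleted set of $k$ vertices serves as one more class. The forced edges alone give only about $\binom r2k^2$. We find the missing $(r-1)k^2/2$ edges by deleting vertices greedily and testing each remaining graph with a random partition.

### Notation

We write $d_A(v)$ for the number of neighbours of $v$ in $A$. We write $e(A)$ and $e(A,B)$ for the numbers of edges inside $A$ and between disjoint sets $A$ and $B$. Let $\tau_G(A)=e(G)-e(G-A)$ be the number of edges meeting $A$. For a function $w$ on the vertices, $w(A)=\sum_{v\in A}w(v)$.

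A *greedy sequence* in $G$ is a chain $\emptyset=X_0\subset X_1\subset\dots\subset X_k$ in which $X_{x+1}$ arises from $X_x$ by adding a vertex of maximum degree in $G-X_x$. Thus
$$\tau_G(X_x)=\sum_{i<x}\Delta(G-X_i).$$

We repeatedly use the following observation: if $G$ is not $r$-partitionable and $A$ is sparse, then $G-A$ is not $(r-1)$-partitionable.

## 2. Optimal sets

Call $C\subseteq V(G)$ *optimal* if it maximises $k|C|-e(C)$ and is smallest among the maximisers. This potential is due to Favaron [4]; compare also [9, Lemma 5.1].

**Lemma 4.** *Let $C$ be optimal in $G$. Put $T=V(G)\setminus C$, and $w(v)=d_C(v)-k$ for all $v\in V(G)$.*

*(a) We have $w<0$ on $C$ and $w\ge0$ on $T$. In particular, $C$ is sparse and $\tau_G(C)\ge k|T|$.*

*(b) Every $X\subseteq V(G)$ satisfies $\tau_G(X)-k|X|\le e(T)+w(T)$.*

*(c) The set $C$ is optimal in every induced subgraph that contains it.*

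*Proof.* Removing from $C$ a vertex with $w\ge0$ would not decrease the potential, and adding a vertex with $w<0$ would increase it. This proves (a).

For (b), write $V=V(G)$. The quantity
$$\tau_G(X)-k|X|=e(G)-k|V|+\big(k|V\setminus X|-e(V\setminus X)\big)$$
is maximised at $X=T$, where it equals $e(T)+w(T)$. Part (c) is immediate. ∎

## 3. A deletion lemma and the proof of Theorem 2

In Sections 3–5, $k$ exceeds a sufficiently large absolute constant, all implied constants are absolute, and
$$\eta=5\sqrt{k\log k}.$$
A *$p$-random subset* of a set contains each element independently with probability $p$.

**Lemma 5.** *Let $G$ have at most $10k^2$ edges, let $D$ be a $p$-random subset of $Y\subseteq V(G)$, and let $\mu\ge\log k$. With probability at least $1-40k^{-2}$, every vertex $v$ with $p\,d_Y(v)\le\mu$ satisfies*
$$|d_D(v)-p\,d_Y(v)|<5\sqrt{\mu\log k}.$$

*Proof.* Put $s=5\sqrt{\mu\log k}\le5\mu$. By Bernstein's inequality, a given vertex fails with probability at most $2\exp(-s^2/(2\mu+2s/3))\le2k^{-4}$. Isolated vertices never fail, and there are at most $20k^2$ other vertices. ∎

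**Lemma 6.** *Let $W$ be a graph with at most $10k^2$ edges that is not 2-partitionable. Let $B\ge k$ and $u=k^2/B$. If $X$ is a set of $x\le k$ vertices, each of degree at most $k+B$ in $W$, then*
$$\Delta(W-X)\ge k+\frac{k(k-x)}{B}-O\big(\sqrt{u\log k}+\log k\big).$$

*Proof.* Put $Y=V(W)\setminus X$ and $d=\Delta(W-X)$. Since $X$ is sparse, $d\ge k$. Since $B\ge k$, we also have
$$k\eta/B\le5\sqrt{u\log k}. \tag{4}$$
The lemma follows if $k-x\le\eta$, so assume $k-x>\eta$. We may also assume $d\le k+k(k-x)/B$, and hence $d\le2k-x$.

Let $D$ be a $p$-random subset of $Y$, where
$$p=\frac{k-x-\eta}{k+B-x}\le\min\Big\{\frac12,\frac kB\Big\}.$$
Every vertex $v$ of $W$ satisfies
$$d_X(v)+p\,d_Y(v)\le x+p(k+B-x)=k-\eta .$$
For $v\in X$ this follows from $d_X(v)\le x$ and $d_X(v)+d_Y(v)\le k+B$. For $v\in Y$ it follows from $d_Y(v)\le 2k-x$. Moreover, $p\,d_Y(v)\le2u$ for $v\in Y$.

Apply Lemma 5 with $\mu=k$ and with $\mu=2u+\log k$. There is an outcome in which $X\cup D$ is sparse and every $v\in Y$ satisfies
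$$d_{Y\setminus D}(v)\le(1-p)d+\eta',\qquad \eta'=5\sqrt{(2u+\log k)\log k}.$$
The set $Y\setminus D$ cannot be sparse, so $(1-p)d\ge k-\eta'$. As $1-p=(B+\eta)/(k+B-x)\ge1/2$, we obtain
$$d\ge\frac{k(k+B-x)}{B+\eta}-2\eta'\ge k+\frac{k(k-x)}B-\frac{2k\eta}B-2\eta'.$$
Now use (4). ∎

**Proof of Theorem 2.** By (1) and (3), it suffices to bound $m_2(k)$ from below. Let $G$ be a graph with $m_2(k)\le10k^2$ edges that is not 2-partitionable. Put $B=\max\{k,\Delta(G)-k\}$ and $u=k^2/B\le k$. Then $B\le\Delta(G)\le k+B$.

Take a greedy sequence in $G$ and apply Lemma 6 to $X_1,\dots,X_{k-1}$. This gives
$$
e(G)\ge\Delta(G)+\sum_{x=1}^{k-1}\Delta(G-X_x)\ge k^2+\frac{k^2}{u}+\frac{ku}2-O\big(k\sqrt{u\log k}+k\log k\big).
$$
If $u\ge10\sqrt k$, the error term is at most $ku/4$, so $e(G)\ge k^2+2.5k^{3/2}$. Otherwise the error term is $O(k^{5/4}\sqrt{\log k})$, while $k^2/u+ku/2\ge\sqrt2\,k^{3/2}$. ∎

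We record two consequences of Lemma 6. Take $B=k+b$ with $b\ge0$, and use $k/(k+b)\ge1-b/k$. If the vertices of $X$ have degree at most $2k+b$ in $W$, then
$$\Delta(W-X)\ge2k-x-\Big(1-\frac xk\Big)b-O(\eta). \tag{5}$$

Next, suppose that $H$ is not 2-partitionable, has at most $10k^2$ edges, and has $2k+\ell\le10k$ vertices. Then $\ell\ge1$. Summing (5) with $b=\ell$ along a greedy sequence in $H$ gives
$$\tau_H(X_x)\ge2kx-\frac{x^2}2-\frac{k\ell}2-O(k\eta)\qquad(0\le x\le k). \tag{6}$$

## 4. Three parts

The next proposition gives the base case of Theorem 1. We will also need its more detailed form in the induction step.

**Proposition 7.** *Let $G$ be a graph with at most $10k^2$ edges that is not 3-partitionable. Let $C,T,w$ be as in Lemma 4, and write $|T|=2k+\ell$. Then*
$$e(T)+w(T)\ge2k^2-k\ell-O(k\eta).$$

*Proof.* The graph $H=G[T]$ is not 2-partitionable, and $|T|\le10k$ by Lemma 4(a). By (6) with $x=k$, there is a $k$-set $S\subseteq T$ with
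$$\tau_G(S)=\tau_H(S)+k^2+w(S)\ge\frac52k^2-\frac{k\ell}2+w(S)-O(k\eta). \tag{7}$$
Write $S=\{s_1,\dots,s_k\}$ with $0\le w(s_1)\le\dots\le w(s_k)$. Let $U_0\subset\dots\subset U_k$ be a greedy sequence in $G-S$.

Fix $0\le x<k$. Split $S\cup U_x$ into a set $S'$ of $k$ vertices with the largest values of $w$ and the set $X$ of the other $x$ vertices. Since $w\ge0$ on $S$ and $w<0$ on $C$, we have $S'\subseteq T$. Also, $w(v)\le w(s_{x+1})$ for all $v\in X$.

The set $S'$ is sparse, so $W=G-S'$ is not 2-partitionable. The degree in $W$ of a vertex $v\in X$ is at most
$$d_C(v)+|T\setminus S'|\le 2k+\ell+w(s_{x+1}).$$
As $W-X=G-S-U_x$, inequality (5) gives
$$\Delta(G-S-U_x)\ge2k-x-\Big(1-\frac xk\Big)\ell-w(s_{x+1})-O(\eta).$$
Summing over $0\le x<k$, we get
$$\tau_{G-S}(U_k)\ge\frac32k^2-\frac{k\ell}2-w(S)-O(k\eta). \tag{8}$$
When we add (7) and (8), the terms $w(S)$ cancel, leaving
$$\tau_G(S\cup U_k)\ge4k^2-k\ell-O(k\eta).$$
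Apply Lemma 4(b) to the $2k$-set $S\cup U_k$. ∎

Since $e(G)\ge k|T|+w(T)+e(T)$, Proposition 7 implies
$$m_3(k)\ge4k^2-O(k\eta). \tag{9}$$

## 5. Proof of Theorem 1

**Proposition 8.** *Let $r\ge4$. Every graph $G$ that is not $r$-partitionable has a sparse set $D$ with*
$$\tau_G(D)\ge\Big(r-\frac12\Big)k^2-O(k\eta),$$
*where the implied constant does not depend on $r$.*

*Proof.* **The case $r=4$.** Let $C_1$ be optimal in $G$. We may assume $\tau_G(C_1)<7k^2/2$, since otherwise $D=C_1$ works. By Lemma 4(a), fewer than $7k/2$ vertices then lie outside $C_1$. Hence
$$e(G)<\tfrac72k^2+\tfrac{49}8k^2<10k^2.$$

Let $C_2$ be optimal in $G-C_1$. Put $T=V(G)\setminus(C_1\cup C_2)$ and $H=G[T]$, and write $|T|=2k+\ell$. The graph $H$ is not 2-partitionable. For $v\in T$, put $w_i(v)=d_{C_i}(v)-k\ge0$ and $w=w_1+w_2$. Every $D\subseteq T$ satisfies
$$\tau_G(D)=\tau_H(D)+w(D)+2k|D|. \tag{10}$$

For $i=1,2$, the graph $G[C_i\cup T]$ is not 3-partitionable, and $C_i$ is optimal in it by Lemma 4(c). Apply Proposition 7 to both graphs and average:
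$$e(T)+\tfrac12w(T)\ge2k^2-k\ell-O(k\eta). \tag{11}$$

Take a greedy sequence $(X_x)$ in $H$, and define
$$\Gamma_x=\tau_H(X_x)+w(X_x)-\Big(2kx-\frac{x^2}2\Big).$$
If $\Gamma_k\ge0$, then $D=X_k$ works by (10). Otherwise, since $\Gamma_0=0$, there is $x<k$ with $\Gamma_x\ge0>\Gamma_{x+1}$. Put
$$X=X_x,\qquad Y=T\setminus X,\qquad a=2k-x,\qquad \omega=w(X).$$

We have $\Gamma_{x+1}-\Gamma_x\ge\Delta(G[Y])-a$. It follows that $\Delta(G[Y])<a$ and $0\le\Gamma_x<2k$. In particular,
$$\tau_H(X)=2kx-\frac{x^2}2-\omega+O(k)=2k^2-\frac{a^2}2-\omega+O(k).$$
Combining this identity with (6), with $e(X)\le x^2/2$, and with (11), respectively, gives
$$
\begin{aligned}
\omega&\le \tfrac12k\ell+O(k\eta),\\
e(X,Y)&\ge xa-\omega-O(k),\\
e(Y)+\tfrac12w(Y)&\ge \tfrac12a^2-k\ell+\tfrac12\omega-O(k\eta).
\end{aligned} \tag{12}
$$

Let $f(p)$ be the expectation of $\tau_G(D)$ for a $p$-random subset $D$ of $Y$. By (10) and $|Y|=a+\ell$,
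$$
\begin{aligned}
f(p)&=p\,e(X,Y)+(2p-p^2)e(Y)+p\,w(Y)+2kp(a+\ell)\\
&\ge p\,e(X,Y)+(2p-p^2)\big(e(Y)+\tfrac12w(Y)\big)+2kp(a+\ell).
\end{aligned}
$$
Take $p=k/a<1$. By (12),
$$
\begin{aligned}
f(p)&\ge p(xa-\omega)+(2p-p^2)\Big(\frac{a^2}2-k\ell+\frac\omega2\Big)+2kp(a+\ell)-O(k\eta)\\
&=\frac72k^2+p^2\Big(k\ell-\frac\omega2\Big)-O(k\eta)\\
&\ge\frac72k^2-O(k\eta).
\end{aligned}
$$

Now let $D$ be a $p'$-random subset of $Y$, where $p'=(k-\eta)/a$. The function $f$ is concave and $f(0)=0$, so
$$f(p')\ge(1-\eta/k)f(p)\ge\tfrac72k^2-O(k\eta).$$
Every $v\in Y$ satisfies $p'd_Y(v)<k-\eta$. By Lemma 5 with $\mu=k$, the set $D$ is sparse with probability at least $1-40k^{-2}$. Since $\tau_G(D)\le10k^2$ always, the other outcomes contribute at most $400$ to $f(p')$. Hence some sparse outcome satisfies $\tau_G(D)\ge\frac72k^2-O(k\eta)$.

**The case $r\ge5$.** We use induction on $r$. Let $C$ be optimal in $G$. Then $G-C$ is not $(r-1)$-partitionable, so it contains a sparse set $D$ with
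$$\tau_{G-C}(D)\ge\Big(r-\frac32\Big)k^2-O(k\eta).$$
If $|D|<k$, enlarge $D$ to a $k$-set in $G-C$, which is still sparse. Each vertex of $D$ has at least $k$ neighbours in $C$, so $\tau_G(D)\ge\tau_{G-C}(D)+k^2$. The error term is unchanged. ∎

**Proof of Theorem 1.** Deleting the set given by Proposition 8 shows that, for $r\ge4$,
$$m_r(k)\ge m_{r-1}(k)+\Big(r-\frac12\Big)k^2-O(k\eta).$$
Together with (9), this yields
$$m_r(k)\ge4k^2+\sum_{i=4}^r\Big(i-\frac12\Big)k^2-O(rk\eta)=\frac{r^2-1}2k^2-O(rk\eta).\qquad∎$$

## 6. Proof of Theorem 3

In this section $k\ge2$ is arbitrary. As in [7], we first treat graphs with few vertices and then iterate Lemma 4. Two additions make the threshold linear: a degeneracy argument in Lemma 9, and a grouping of the low-degree vertices of the first optimal set.

Call a set of $k+1$ vertices of a graph $J$ *good* if it induces a subgraph of $J$ without isolated vertices. A good set of $J$ is sparse in the complement of $J$. We use two known facts.

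**Fact A** (Lovász [6]). *A graph of maximum degree less than $jk$ is $j$-partitionable.*

**Fact B** (Faudree and Sheehan [3]; see [7, Section 2] for a proof). *If $J$ has more than $\binom k2$ edges and no good set, then $k$ is even and the edges of $J$ form a matching.*

A *$t$-family* is a family of disjoint sparse sets $A$, each of size greater than $k$, with $\sum_A(|A|-k)=t$. It has at most $t$ members and covers at most $t(k+1)$ vertices.

For $0\le t\le r$, a graph on $rk+t$ vertices is $r$-partitionable if and only if it has a $t$-family. In one direction, trim the parts of size greater than $k$. In the other, split the uncovered vertices into $k$-sets.

**Lemma 9.** *Let $t\ge0$ and $r\ge4t+5k$. Every graph $G$ with $rk+t$ vertices and fewer than $M_r$ edges is $r$-partitionable.*

*Proof.* We use induction on $t$. The case $t=0$ is trivial, so let $t\ge1$. Let $J$ be the complement of $G$.

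Suppose some vertex $v$ has degree at least $t(k+1)$ in $J$. By induction, $G-v$ has a $(t-1)$-family. Add the set consisting of $v$ and $k$ of its uncovered $J$-neighbours. This gives a $t$-family. We may therefore assume
$$\Delta(J)<t(k+1). \tag{13}$$

Suppose $J[Y]$ has minimum degree at least $t+k-1$ for some nonempty set $Y$. Put $j=\lfloor(|Y|-t)/k\rfloor\ge1$. Then $\Delta(G[Y])\le|Y|-t-k<jk$, and at most $(r-j)k$ vertices lie outside $Y$. By Fact A, $G$ is $r$-partitionable. So we may assume that there is no such set. Repeatedly deleting a vertex of minimum degree then shows that
$$e(J[Y])<(t+k)|Y|\quad\text{for every nonempty }Y. \tag{14}$$

We now remove $t$ good sets from $J$ one at a time, each meeting at most $rk$ edges of the current graph. These sets form a $t$-family in $G$, which proves the lemma.

Let $J_i$ be the graph left after $i<t$ steps. Since $e(J)>\binom{rk+t}2-M_r\ge(t-1)rk+c_r$, we have
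$$e(J_i)>(t-1-i)rk+c_r .$$
The graph $J_i$ has at most $rk+t-i$ vertices. So if $k$ is even, a matching in $J_i$ has at most $rk/2+(t-1-i)<e(J_i)$ edges. By Fact B, $J_i$ has a good set.

Call a vertex *heavy* if its degree in $J_i$ is at least $h=2t+3k$. If no vertex is heavy, any good set meets at most $(k+1)h\le rk$ edges. Otherwise, by (14), some heavy vertex has fewer than $2(t+k)$ heavy neighbours, and so has $k$ neighbours that are not heavy. Together with these neighbours it forms a good set. By (13), this set meets at most $t(k+1)+kh\le rk$ edges. ∎

**Proof of Theorem 3.** By (3) and the upper bound in [3], it suffices to show that $m_r(k)\ge M_r$. Suppose that $G$ is not $r$-partitionable and $e(G)<M_r$.

*Step 1: few vertices lie outside an optimal set.* Put $T_0=V(G)$. For $1\le i\le r$, let $C_i$ be optimal in $G[T_{i-1}]$ and put $T_i=T_{i-1}\setminus C_i$. The graph $G[T_i]$ is not $(r-i)$-partitionable, so $|T_i|=(r-i)k+t_i$ with $t_i\ge1$.

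Put $\sigma_i=e(T_i)-M_{r-i}$. Then $\sigma_0<0$, and $\sigma_r\ge0$ because $M_0\le 0$. Since $c_s$ is nondecreasing in $s$,
$$M_{s+1}-M_s\le sk^2+\binom{k+1}2. \tag{15}$$
Lemma 4(a) gives $e(T_{i-1})-e(T_i)\ge k|T_i|$. Hence
$$\sigma_{i-1}-\sigma_i\ge kt_i-\binom{k+1}2 .$$
The right side is always at least $-\binom k2$, and it is at least $\binom k2$ when $t_i\ge k$.

Let $j\ge1$ be the first index with $t_j<k$, taking $j=r+1$ if there is none. If $j-1\ge r/2$, summing gives $\sigma_0\ge\sigma_r\ge0$, a contradiction. Thus $r-j\ge9k\ge 4t_j+5k$, and Lemma 9 gives $\sigma_j\ge0$. Therefore $0>\sigma_0\ge(j-2)\binom k2$, which forces $j=1$.

Write $C=C_1$ and $T=T_1$. We have shown that $|T|<rk$ and $e(T)\ge M_{r-1}$. Also, $|T|>(r-1)k\ge17k^2$. By (15),
$$e(C,T)<M_r-M_{r-1}\le k|T|+\frac{k^2}2<\Big(k+\frac12\Big)|T|. \tag{16}$$

*Step 2: grouping the vertices of $C$.* Let $C^+$ be the set of vertices of $C$ with more than $|T|/2$ neighbours in $T$. By (16), $|C^+|\le2k$.

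Partition $C\setminus C^+$ into as few groups as possible, subject to each group sending at most $|T|/2$ edges to $T$. Let $g$ be the number of groups. Any two groups together send more than $|T|/2$ edges to $T$. So (16) gives $\lfloor g/2\rfloor\le 2k$, that is, $g\le4k+1$.

Put $t=\max\{0,|T\cup C^+|-rk\}$, so that $t<2k$. The graph $G[T\cup C^+]$ has a $t$-family: this is trivial if $t=0$, and follows from Lemma 9 otherwise. The family has $m<2k$ members and covers $mk+t\le3k^2$ vertices.

For each group, at least $|T|/2>8k^2$ vertices of $T$ have no neighbour in that group. Process the groups in turn, adding to each one $k$ such vertices that have not yet been used. This is possible because the $t$-family and the earlier groups use at most $3k^2+4k^2$ vertices of $T$. Each enlarged group is sparse, since it is a union of two sparse sets with no edges between them.

We now have $m+g\le r$ disjoint sparse sets. They cover $C\setminus C^+$ and exactly $(m+g)k+t$ vertices of $T\cup C^+$. At most $(r-m-g)k$ vertices remain. Splitting these into sets of size at most $k$ shows that $G$ is $r$-partitionable, a contradiction. ∎
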